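\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\renewcommand{\proofname}{{\bf Proof}}
\renewcommand{\labelenumi}{{\rm (\alph{enumi})}}

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\gota}{\mathfrak{a}}
\newcommand{\ca}{\mathcal{A}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RRe}{Re}

\begin{document}

\begin{center}
{\Large\bf The Dirichlet-to-Neumann semigroup on $C(\partial\Omega)$:\\[2mm]
a short proof by Robin approximation}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $D_V$ be the Dirichlet-to-Neumann operator on a Lipschitz boundary~$\Gamma$
for a real symmetric divergence form operator with a bounded real potential~$V$.
We give a short proof of the theorem of Arendt and ter Elst that the part of
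$-D_V$ in $C(\Gamma)$ generates a $C_0$-semigroup.
A truncation argument shows that solutions of Robin problems converge uniformly
to the solution of the Dirichlet problem, and this yields both the density of
the domain and the Hille--Yosida estimate.
The proof allows measurable coefficients and every potential for which the
Dirichlet problem is uniquely solvable.
\end{abstract}

\section{Introduction} \label{S1}

Let $\Gamma$ be the boundary of a bounded open Lipschitz set
$\Omega \subset \Ri^d$.
Consider an elliptic operator $\ca = -\sum \partial_l \, a_{kl} \, \partial_k$
with bounded real symmetric coefficients, its Dirichlet realisation $A^D$, and a
potential $V \in L_\infty(\Omega,\Ri)$ with $0 \notin \sigma(A^D+V)$.
The Dirichlet-to-Neumann operator $D_V$ sends the trace of a solution of
$(\ca+V)u = 0$ to its conormal derivative, and $-D_V$ generates a
$C_0$-semigroup $S^V$ on $L_2(\Gamma)$.
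Write $D_{V,c}$ for the part of $D_V$ in $C(\Gamma)$.
Our purpose is to give a simple proof of the following theorem of Arendt and
ter Elst, \cite{AE} Theorem~5.3.

\begin{thm} \label{t101}
Let the $a_{kl}$ be Lipschitz continuous and assume one of the following.
\begin{enumerate}
\item $V \geq 0$.
\item $\ca = -\Delta$ and $\Gamma$ is of class $C^{1,1}$.
\item $\sigma(A^D+V) \subset (0,\infty)$.
\end{enumerate}
Then $C(\Gamma)$ is invariant under $S^V$, and the restricted semigroup is a
$C_0$-semigroup on $C(\Gamma)$ with generator $-D_{V,c}$.
\end{thm}

For the Laplacian on a smooth domain, without potential, this goes back to
Escher~\cite{Esc} and Engel~\cite{Eng}.

The hard part is the density of $\dom(D_{V,c})$.
In \cite{AE} it is obtained from solutions which are $C^1$ up to the boundary.
Their construction involves smooth domains shrinking to $\Omega$, convergence of
the Dirichlet spectra of these domains, H\"older estimates which are uniform in
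the domain, and interior $W^{2,p}$-regularity.
The passage from density to generation then depends on the case.
For~(b) it uses an $L_\infty$-bound from another paper, and for~(c) a
generation theorem for resolvent positive operators.

We keep $\Omega$ fixed and change the boundary condition.
Given a solution $u$ which is continuous on $\overline\Omega$, we solve the
Robin problem
\[
\ca u_n = \ca u \ \text{ on } \Omega, \qquad
\partial_\nu u_n = n \, (u - u_n) \ \text{ on } \Gamma .
\]
Since $u_n$ is continuous, the boundary condition itself says that
$\partial_\nu u_n$ is continuous.
The one thing to prove is that $u_n \to u$ uniformly.
For this we test with a truncation for which the term containing $n$ has a
favourable sign.
The same approximation provides a weight $g$ such that $-D_{V,c}$ is
quasi-dissipative for the norm $\max_\Gamma |\varphi|/g$, and the Hille--Yosida
theorem finishes the proof.
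The only regularity theory that we quote is the continuity on $\overline\Omega$
of solutions of Dirichlet and Robin problems, which is also needed in~\cite{AE}.

The argument uses neither the Lipschitz continuity of the coefficients nor any
of the Conditions (a)--(c).
So Theorem~\ref{t101} holds without them, see Theorem~\ref{t401}.
This includes the case of measurable coefficients which is left open at the end
of \cite{AE} Section~7.

The individual techniques are well known.
Approximation of a Dirichlet condition by Robin conditions is the classical
penalty method.
The result closest to our Proposition~\ref{p302} is due to Rozkosz and
S{\l}omi\'nski, \cite{RS} Theorem~4.2.
For $d \geq 3$, measurable coefficients and a constant positive potential they
prove pointwise convergence on $\overline\Omega$ by means of reflected
diffusions.
They do not consider $D_V$, but as bounded pointwise convergence is weak
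convergence in $C(\Gamma)$, their theorem could also be used to get density in
that setting.
Our truncation is that of De Giorgi and Stampacchia~\cite{Sta}, combined with a
differential inequality as in \cite{LU} Chapter~2, Section~5.
Dividing by a positive supersolution is the device behind the generalised
maximum principle~\cite{PW}.
For positive semigroups the first eigenfunction plays a similar role in
\cite{AE} Proposition~2.6.

Section~\ref{S2} contains the definitions and the quoted results.
We prove the uniform approximation and the density in Section~\ref{S3}, and the
generation theorem in Section~\ref{S4}.

For $C^{1+\kappa}$-boundaries and H\"older continuous coefficients there is
another proof, by ter Elst and Ouhabaz~\cite{EO1}, which rests on the Poisson
kernel bounds of~\cite{EO2}.
It gives in addition that the semigroup is holomorphic on $C(\Gamma)$, a
question which we do not address.

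\section{The Dirichlet-to-Neumann operator and the Robin problem} \label{S2}

We begin with the assumptions, which remain in force for the rest of the paper.
The set $\Omega \subset \Ri^d$ is bounded and open, and its boundary $\Gamma$ is
Lipschitz and carries the surface measure.
If $d = 1$, then $\Gamma$ is finite and our theorems are trivial, so we take
$d \geq 2$.
The coefficients $a_{kl} = a_{lk} \in L_\infty(\Omega,\Ri)$ satisfy
$\sum_{k,l} a_{kl}(x) \, \xi_k \, \xi_l \geq \mu \, |\xi|^2$ for all
$x \in \Omega$ and $\xi \in \Ri^d$, with a fixed $\mu > 0$.
For $u,v \in H^1(\Omega)$ set
\[
\gota(u,v) = \sum_{k,l=1}^d \int_\Omega a_{kl} \, (\partial_k u) \,
\overline{\partial_l v}
\quad \text{and} \quad \gota(u) = \gota(u,u) .
\]
Define $\ca u \in H^{-1}(\Omega)$ by $\langle \ca u,v \rangle = \gota(u,v)$ for
all $v \in H^1_0(\Omega)$, and let $A^D$ be the restriction of $\ca$ to
$\{ u \in H^1_0(\Omega) : \ca u \in L_2(\Omega) \}$.
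Finally, $V \in L_\infty(\Omega,\Ri)$ satisfies
\begin{equation} \label{e201}
0 \notin \sigma(A^D + V) .
\end{equation}
By the Fredholm alternative $\ca + V$ is then a bijection from $H^1_0(\Omega)$
onto $H^{-1}(\Omega)$.

We omit the trace operator $\Tr$ in integrals over $\Gamma$.
Recall that $\ker \Tr = H^1_0(\Omega)$ and that by Friedrichs' inequality there
is a $c_0 > 0$ such that
\begin{equation} \label{e202}
\|v\|_{H^1(\Omega)}^2 \leq c_0 \Big( \gota(v) + \int_\Gamma |v|^2 \Big)
\end{equation}
for all $v \in H^1(\Omega)$.
A function $u \in H^1(\Omega)$ with $\ca u \in L_2(\Omega)$ has
{\bf conormal derivative} $\partial_\nu u = \psi \in L_2(\Gamma)$ if
\[
\gota(u,v) = \int_\Omega (\ca u) \, \overline v + \int_\Gamma \psi \, \overline v
\]
for all $v \in H^1(\Omega)$.
The graph of the {\bf Dirichlet-to-Neumann operator} $D_V$ consists of the pairs
$(\Tr u, \partial_\nu u)$, where $u \in H^1(\Omega)$ satisfies $(\ca+V)u = 0$
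and has a conormal derivative.
This operator is self-adjoint and bounded below in $L_2(\Gamma)$, see
\cite{AEKS} Theorems~4.5 and~4.15.
We write $S^V_t = e^{-t D_V}$ and fix a $\lambda_0 > 0$ such that
$\lambda I + D_V$ is invertible for all $\lambda \geq \lambda_0$.
The operator $D_{V,c}$ is the restriction of $D_V$ to those
$\varphi \in \dom(D_V)$ for which both $\varphi$ and $D_V \varphi$ belong to
$C(\Gamma)$.

We quote two boundary versions of the De Giorgi--Nash theorem.
They do not require (\ref{e201}), and we also use them with $V = 0$.

\begin{thm} \label{t201}
Let $u \in H^1(\Omega)$ with $(\ca+V)u \in L_\infty(\Omega)$.
Then $u \in C(\overline\Omega)$ in each of the following cases.
\begin{enumerate}
\item $\Tr u = P|_\Gamma$ for a polynomial $P$.
\item $u$ has a conormal derivative and
$\partial_\nu u + \lambda \Tr u \in L_\infty(\Gamma)$ for some $\lambda \in \Ri$.
\end{enumerate}
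\end{thm}

For (a) apply \cite{GT} Theorems~8.15 and~8.29 to $u - P$.
For (b) see \cite{Nit} Theorem~3.14(ii).
In both cases real and imaginary parts are treated separately.

The next two lemmas are standard.
In the first one Theorem~\ref{t201}(b) is used in the same way as in \cite{AE}
Lemma~3.2.

\begin{lemma} \label{l202}
Let $\lambda \geq \lambda_0$.
For all $f \in L_\infty(\Omega)$ and $\psi \in C(\Gamma)$ the problem
\[
(\ca+V)u = f, \qquad \partial_\nu u + \lambda \Tr u = \psi
\]
has a unique solution $u = R_\lambda(f,\psi)$ in $H^1(\Omega)$.
The operator $R_\lambda$ is bounded from $L_\infty(\Omega) \times C(\Gamma)$
into $C(\overline\Omega)$.
\end{lemma}
\begin{proof}
The form of this problem is
$\gota(u,v) + \lambda \int_\Gamma u \, \overline v + \int_\Omega V u \, \overline v$.
By (\ref{e202}) and Rellich's theorem it is a compact perturbation of a coercive
form on $H^1(\Omega)$.
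If $u$ solves the homogeneous problem, then
$\Tr u \in \ker(\lambda I + D_V) = \{0\}$, and hence $u = 0$ by (\ref{e201}).
So by the Fredholm alternative $R_\lambda$ is well defined and bounded into
$H^1(\Omega)$.
Now use Theorem~\ref{t201}(b) and the closed graph theorem.
\end{proof}

The second one is the weak maximum principle.

\begin{lemma} \label{l203}
Let $w \in H^1(\Omega,\Ri)$ with $0 \leq \ca w \in L_2(\Omega)$.
Suppose that $\Tr w \geq 0$, or that $\partial_\nu w + \lambda \Tr w \geq 0$ for
some $\lambda > 0$.
Then $w \geq 0$.
\end{lemma}
\begin{proof}
Test with $v = w^-$, for which $\gota(w,v) = -\gota(v)$.
In the first case $v \in H^1_0(\Omega)$ and $\gota(v) \leq 0$.
In the second case $\gota(v) + \lambda \int_\Gamma v^2 \leq 0$.
Hence $v = 0$ by (\ref{e202}).
\end{proof}

\section{Uniform approximation and density in $C(\Gamma)$} \label{S3}

The goal of this section is the following theorem.

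\begin{thm} \label{t301}
The operator $D_{V,c}$ is densely defined in $C(\Gamma)$.
\end{thm}

It is a consequence of the next proposition, in which the potential does not
occur.

\begin{prop} \label{p302}
Let $u \in H^1(\Omega) \cap C(\overline\Omega)$ with $\ca u \in L_\infty(\Omega)$.
Then for all $n \in \Ni$ there is a $u_n \in H^1(\Omega) \cap C(\overline\Omega)$
such that
\[
\ca u_n = \ca u \quad \text{and} \quad \partial_\nu u_n = n \, (u - u_n)|_\Gamma .
\]
Moreover, $\lim u_n = u$ in $C(\overline\Omega)$.
\end{prop}
\begin{proof}
We may assume that $u$ is real valued.
Write $f = \ca u$.
By (\ref{e202}) and the Lax--Milgram theorem there is a unique
$u_n \in H^1(\Omega,\Ri)$ such that
\begin{equation} \label{e301}
\gota(u_n,v) + n \int_\Gamma (u_n - u) \, v = \int_\Omega f \, v
\end{equation}
for all $v \in H^1(\Omega,\Ri)$.
This is the weak form of the stated problem, and $u_n \in C(\overline\Omega)$ by
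Theorem~\ref{t201}(b).

\medskip\noindent{\bf Step 1. Convergence in $L_2(\Omega)$.}
Set $z_n = u_n - u$.
Choosing $v = z_n$ in (\ref{e301}) gives
\[
\gota(z_n) + n \int_\Gamma z_n^2
= \int_\Omega f \, z_n - \gota(u,z_n)
\leq c \, \|z_n\|_{H^1(\Omega)}
\]
with $c$ independent of $n$.
Hence $(z_n)$ is bounded in $H^1(\Omega)$ by (\ref{e202}), and then
$\Tr z_n \to 0$ in $L_2(\Gamma)$.
Since $\ca z_n = 0$, every weak limit $z$ of a subsequence satisfies
$z \in H^1_0(\Omega)$ and $\ca z = 0$, so $z = 0$.
By Rellich's theorem $z_n \to 0$ in $L_2(\Omega)$.

\medskip\noindent{\bf Step 2. Uniform convergence.}
Let $\varepsilon > 0$.
Choose a real polynomial $P$ with $u \leq P \leq u + \varepsilon$ on
$\overline\Omega$.
Let $n \in \Ni$.
For all $s \geq 0$ define
\[
v_s = (u_n - P - s)^+, \qquad
m(s) = |\{ x \in \Omega : v_s(x) > 0 \}|, \qquad
y(s) = \int_\Omega v_s .
\]
The positive constants $c_1,\ldots,c_4$ below may depend on $f$ and $P$, but not
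on $n$ or~$s$.

Wherever $v_s > 0$ one has $u_n - u \geq v_s$.
So $n \, (u_n - u) \, v_s \geq v_s^2$ on $\Gamma$.
Moreover, $\gota(v_s) = \gota(u_n - P, v_s)$.
Therefore (\ref{e301}) with $v = v_s$ gives
\[
\gota(v_s) + \int_\Gamma v_s^2
\leq \int_\Omega f \, v_s - \gota(P,v_s)
\leq c_1 \, \|v_s\|_{W^{1,1}(\Omega)} ,
\]
because $f$, $\nabla P$ and the $a_{kl}$ are bounded on $\Omega$.
Both $v_s$ and $\nabla v_s$ vanish almost everywhere outside a set of measure
$m(s)$.
So by the Cauchy--Schwarz inequality and~(\ref{e202}),
\[
\|v_s\|_{W^{1,1}(\Omega)}^2
\leq c_2 \, m(s) \Big( \gota(v_s) + \int_\Gamma v_s^2 \Big) .
\]
Together these estimates give $\|v_s\|_{W^{1,1}(\Omega)} \leq c_1 c_2 \, m(s)$.
By H\"older's inequality and the Sobolev embedding
$W^{1,1}(\Omega) \subset L_{d/(d-1)}(\Omega)$ it follows that
\begin{equation} \label{e302}
y(s) \leq m(s)^{1/d} \, \|v_s\|_{L_{d/(d-1)}(\Omega)}
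\leq c_3 \, m(s)^{(d+1)/d} .
\end{equation}

Since $y(s) = \int_s^\infty m(r) \, dr$, the function $y$ is Lipschitz
continuous and $y' = -m$ almost everywhere.
Let $K = \max_{\overline\Omega} v_0$.
Then $y > 0$ on $[0,K)$, and (\ref{e302}) gives
\[
\big( y^{1/(d+1)} \big)'
= - \frac{m}{(d+1) \, y^{d/(d+1)}}
\leq - \frac{1}{c_4}
\]
almost everywhere on this interval, where $c_4 = (d+1) \, c_3^{d/(d+1)}$.
Integration yields $K \leq c_4 \, y(0)^{1/(d+1)}$.
But $v_0 \leq |u_n - u|$ and $u_n - u \leq \varepsilon + v_0$.
Hence
\[
\max_{\overline\Omega} \, (u_n - u)
\leq \varepsilon + c_4 \, \|u_n - u\|_{L_1(\Omega)}^{1/(d+1)}
\]
for all $n \in \Ni$.
The last term tends to zero by Step~1.
As $\varepsilon$ is arbitrary,
$\limsup_{n \to \infty} \max_{\overline\Omega} \, (u_n - u) \leq 0$.
Replacing $u$ by $-u$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t301}}]
By the Weierstrass theorem it suffices to approximate $P|_\Gamma$ for a
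polynomial $P$.
By (\ref{e201}) there is a $u \in H^1(\Omega)$ with $(\ca+V)u = 0$ and
$\Tr u = P|_\Gamma$.
Then $u \in C(\overline\Omega)$ by Theorem~\ref{t201}(a), so
$\ca u = -Vu \in L_\infty(\Omega)$.
Let $u_n$ be as in Proposition~\ref{p302}.
Then $(\ca+V)u_n = V \, (u_n - u)$.
To remove this error set $w_n = R_{\lambda_0}(V \, (u_n - u),0)$.
Then $w_n \to 0$ in $C(\overline\Omega)$ by Lemma~\ref{l202}.
Moreover, $(\ca+V)(u_n - w_n) = 0$ and
\[
\partial_\nu (u_n - w_n)
= n \, (u - u_n)|_\Gamma + \lambda_0 \, w_n|_\Gamma \in C(\Gamma) .
\]
So $(u_n - w_n)|_\Gamma \in \dom(D_{V,c})$, and these functions converge
uniformly to $P|_\Gamma$.
\end{proof}

\section{Generation on $C(\Gamma)$} \label{S4}

We now come to the main result, which contains all three cases of
Theorem~\ref{t101}.

\begin{thm} \label{t401}
Let $\Omega \subset \Ri^d$ be a bounded open Lipschitz set, let the coefficients
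$a_{kl} \in L_\infty(\Omega,\Ri)$ be symmetric and uniformly elliptic, and let
$V \in L_\infty(\Omega,\Ri)$ with $0 \notin \sigma(A^D+V)$.
Then $-D_{V,c}$ generates a $C_0$-semigroup $T$ on $C(\Gamma)$, and
$S^V_t \varphi = T_t \varphi$ for all $t > 0$ and $\varphi \in C(\Gamma)$.
In particular, $C(\Gamma)$ is invariant under $S^V$.
\end{thm}

Only the resolvent estimate is still missing.
We first bound the potential term by the boundary values.

\begin{lemma} \label{l402}
There is an $M > 0$ such that
$\|V u\|_{L_\infty(\Omega)} \leq M \max_\Gamma |u|$ for all real valued
$u \in H^1(\Omega) \cap C(\overline\Omega)$ with $(\ca+V)u = 0$.
\end{lemma}
\begin{proof}
Let $h \in H^1(\Omega,\Ri)$ be the solution of $\ca h = 0$ and $\Tr h = \Tr u$.
Then $\|h\|_{L_\infty(\Omega)} \leq \max_\Gamma |u|$ by Lemma~\ref{l203}, and
$u = h - (A^D+V)^{-1}(V h)$.
The operator $(A^D+V)^{-1}$ is bounded on $L_\infty(\Omega)$ by
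Theorem~\ref{t201}(a) and the closed graph theorem.
\end{proof}

Next we choose the weight.
The solution $u \in H^1(\Omega,\Ri)$ of $\ca u = 2M$ and $\Tr u = 1$ is
continuous on $\overline\Omega$ by Theorem~\ref{t201}(a).
Apply Proposition~\ref{p302} to it and set $g = u_\omega$, where
$\omega \geq \lambda_0$ is a sufficiently large integer.
Then $g \in H^1(\Omega,\Ri) \cap C(\overline\Omega)$ and
\begin{equation} \label{e401}
\ca g = 2M, \qquad
\partial_\nu g + \omega \Tr g = \omega, \qquad
\tfrac12 \leq g \leq 2 \ \text{ on } \Gamma .
\end{equation}
So $\|\varphi\|_g = \max_\Gamma |\varphi|/g$ defines an equivalent norm on
$C(\Gamma)$.

\begin{prop} \label{p403}
If $\lambda > \omega$ and $\varphi \in \dom(D_{V,c})$, then
\[
(\lambda - \omega) \, \|\varphi\|_g \leq \|(\lambda I + D_{V,c}) \varphi\|_g .
\]
\end{prop}
\begin{proof}
Suppose that the inequality fails.
Then $\varphi \neq 0$.
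After multiplying by a complex number we may assume that $\|\varphi\|_g = 1$ and
$\varphi(z) = g(z)$ for some $z \in \Gamma$.
Then $\psi = (\lambda I + D_{V,c}) \varphi$ satisfies
$|\psi| \leq (\lambda - \omega) \, g$ on $\Gamma$.
There is a $u \in H^1(\Omega)$ with $(\ca+V)u = 0$, $\Tr u = \varphi$ and
$\partial_\nu u + \lambda \Tr u = \psi$, and $u \in C(\overline\Omega)$ by
Theorem~\ref{t201}(b).
Set
\[
w = g - \RRe u - \frac{\omega}{\lambda} .
\]
Since $|\varphi| \leq g \leq 2$ on $\Gamma$, Lemma~\ref{l402} gives
$|V \RRe u| \leq 2M$.
Hence by (\ref{e401})
\[
\ca w = 2M + V \RRe u \geq 0
\quad \text{and} \quad
\partial_\nu w + \lambda \Tr w = (\lambda - \omega) \Tr g - \RRe \psi \geq 0 .
\]
So $w \geq 0$ on $\overline\Omega$ by Lemma~\ref{l203} and continuity.
This contradicts $w(z) = -\omega/\lambda < 0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t401}}]
Let $\lambda > \omega$ and $\psi \in C(\Gamma)$.
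By Lemma~\ref{l202} the function $\varphi = R_\lambda(0,\psi)|_\Gamma$ is
continuous, belongs to $\dom(D_V)$ and satisfies
$D_V \varphi = \psi - \lambda \varphi \in C(\Gamma)$.
Hence $\lambda I + D_{V,c}$ is surjective.
By Proposition~\ref{p403} it is invertible, and the inverse has norm at most
$(\lambda - \omega)^{-1}$ on $(C(\Gamma), \|\cdot\|_g)$.
In particular $D_{V,c}$ is closed.
Its domain is dense by Theorem~\ref{t301}.
So $-D_{V,c}$ generates a $C_0$-semigroup $T$ on $C(\Gamma)$ by the
Hille--Yosida theorem (\cite{EN} Corollary~II.3.6).

Finally, let $t > 0$ and $\varphi \in C(\Gamma)$.
For all large $n \in \Ni$ one has
\[
(I + \tfrac{t}{n} D_{V,c})^{-n} \varphi = (I + \tfrac{t}{n} D_V)^{-n} \varphi .
\]
By Euler's formula (\cite{EN} Corollary~III.5.5) the left hand side converges to
$T_t \varphi$ in $C(\Gamma)$ and the right hand side converges to
$S^V_t \varphi$ in $L_2(\Gamma)$.
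Therefore $S^V_t \varphi = T_t \varphi$.
\end{proof}

\begin{thebibliography}{AEKS}

\bibitem[AE]{AE}
{\sc Arendt, W.} and {\sc ter Elst, A.F.M.},
The Dirichlet-to-Neumann operator on $C(\partial\Omega)$.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} {\bf 20} (2020), 1169--1196.
Numbering as in arXiv:1707.05556, July 2017.

\bibitem[AEKS]{AEKS}
{\sc Arendt, W., ter Elst, A.F.M., Kennedy, J.B.} and {\sc Sauter, M.},
The Dirichlet-to-Neumann operator via hidden compactness.
{\em J. Funct. Anal.} {\bf 266} (2014), 1757--1786.

\bibitem[EO1]{EO1}
{\sc ter Elst, A.F.M.} and {\sc Ouhabaz, E.M.},
Analyticity of the Dirichlet-to-Neumann semigroup on continuous functions.
{\em J. Evol. Equ.} {\bf 19} (2019), 21--31.

\bibitem[EO2]{EO2}
{\sc ter Elst, A.F.M.} and {\sc Ouhabaz, E.M.},
Dirichlet-to-Neumann and elliptic operators on $C^{1+\kappa}$-domains: Poisson
and Gaussian bounds.
{\em J. Differential Equations} {\bf 267} (2019), 4224--4273.

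\bibitem[Eng]{Eng}
{\sc Engel, K.-J.},
The Laplacian on $C(\overline\Omega)$ with generalized Wentzell boundary
conditions.
{\em Arch. Math.} {\bf 81} (2003), 548--558.

\bibitem[EN]{EN}
{\sc Engel, K.-J.} and {\sc Nagel, R.},
{\em One-parameter semigroups for linear evolution equations}.
Springer, New York, 2000.

\bibitem[Esc]{Esc}
{\sc Escher, J.},
The Dirichlet--Neumann operator on continuous functions.
{\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 21} (1994), 235--266.

\bibitem[GT]{GT}
{\sc Gilbarg, D.} and {\sc Trudinger, N.S.},
{\em Elliptic partial differential equations of second order}.
Second edition, Springer, Berlin, 1983.

\bibitem[LU]{LU}
{\sc Ladyzhenskaya, O.A.} and {\sc Ural'tseva, N.N.},
{\em Linear and quasilinear elliptic equations}.
Academic Press, New York, 1968.

\bibitem[Nit]{Nit}
{\sc Nittka, R.},
Regularity of solutions of linear second order elliptic and parabolic boundary
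value problems on Lipschitz domains.
{\em J. Differential Equations} {\bf 251} (2011), 860--880.

\bibitem[PW]{PW}
{\sc Protter, M.H.} and {\sc Weinberger, H.F.},
{\em Maximum principles in differential equations}.
Prentice-Hall, Englewood Cliffs, 1967.

\bibitem[RS]{RS}
{\sc Rozkosz, A.} and {\sc S{\l}omi\'nski, L.},
On approximation of the Dirichlet problem for divergence form operator by Robin
problems. arXiv:2205.08396 (2022).

\bibitem[Sta]{Sta}
{\sc Stampacchia, G.},
Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a
coefficients discontinus.
{\em Ann. Inst. Fourier} {\bf 15} (1965), 189--257.

\end{thebibliography}

\end{document}
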